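\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\ee}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\fz}{\mathfrak z}
\newcommand{\Orth}{\operatorname{O}}
\newcommand{\Mp}{\operatorname{Mp}}

\begin{document}

\title{Singular automorphic products and their minimal cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F27, 11F50, 11F55, 17B22}
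\keywords{automorphic product of singular weight, Weyl vector, Weil representation, valence formula, root system}

\begin{abstract}
Sun, Wang and Williams have proved that the lattices $2U\oplus L$ carry exactly $27$ conjugacy classes of holomorphic automorphic products of singular weight. Their argument starts from $1372$ affine Lie superalgebras and discards $1287$ of them with extensive computer assistance. We give a short proof that needs no computer search and no earlier classification. Strong approximation provides a $1$-dimensional cusp at which the last coordinate of the Weyl vector is as small as possible. The root system at this cusp has dimension at most $48$, and the valence formula bounds its rank. Only seven extraneous root systems survive, and a single determinant formula removes six of them.
\end{abstract}

\maketitle

\begin{small}
\tableofcontents
\end{small}

\section{Introduction}

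This paper is about holomorphic automorphic products of singular weight. The basic example dates from 1990, when Borcherds \cite{Bor90} found the denominator identity of the fake monster algebra. In 1995 he recognized it as a modular form $\Phi_{12}$ on $\Orth(26,2)$ \cite{Bor95}, and in 1998 he constructed the general theta lift \cite{Bor98}. The lift yields many modular forms with product expansions, but very few of them are holomorphic of the least possible weight. This led him to the following question.

\begin{problem}[{\cite[Section 17, Problem 3]{Bor95}}]
Is the number of holomorphic automorphic products of singular weight finite?
\end{problem}

Li and Wang \cite{LW26} have recently shown that it is, by a covolume argument that does not produce a list. For lattices that split two hyperbolic planes, the list was determined by Sun, Wang and Williams \cite{SWW26}. Our purpose is to give a much shorter proof of their theorem.

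\subsection{The main result}
Let $U$ be the even unimodular lattice of signature $(1,1)$, and let $L$ be an even positive-definite lattice of rank $r\geq1$. An automorphic product $F$ on $M=2U\oplus L$ is the lift of a vector-valued modular form $f=(f_\gamma)$ indexed by $\cD=L'/L$. We call $F$ \textit{singular} if it is holomorphic of weight $r/2$. In that case the coefficient $\varepsilon$ of $q^{-1}$ in $f_0$ is $0$ or $1$, and $F$ is called \textit{symmetric} or \textit{anti-symmetric} accordingly.

As in \cite{SWW26}, the lattice is \textit{canonical} for $F$ if the classes $\gamma$ with $f_\gamma\neq0$ generate $\cD$. This can always be arranged by enlarging $L$. Two products are \textit{conjugate} if an isometry between their canonical lattices $M$ carries one input to the other.

\begin{theorem}[\cite{SWW26}]\label{th:main}
The singular automorphic products on lattices of the form $2U\oplus L$ fall into exactly $27$ conjugacy classes, of which $11$ are anti-symmetric and $16$ are symmetric. Their canonical lattices are pairwise non-isomorphic. The classes are listed in Tables \ref{tab:anti} and \ref{tab:sym}.
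\end{theorem}

\subsection{Earlier classification results}
Scheithauer \cite{Sch06,Sch17} and Dittmann \cite{Dit19} treated reflective products on lattices of prime or squarefree level. Driscoll-Spittler, Scheithauer and Wilhelm \cite{DSW23} found the $11$ anti-symmetric products under hypotheses of regularity, even rank and positivity, by running obstruction theory on $474$ lattices. Wang and Williams \cite{WW23} discovered that singular weight forces reflectivity.

The proof of Theorem \ref{th:main} in \cite{SWW26} attaches a Lie superalgebra to every splitting $M=2U\oplus L$. An equation of Schellekens type \cite{Sch93} allows $1372$ of these. The $1287$ that do not occur are excluded in \cite{SWW23,SWW26}, largely through machine computations of reflective products. Uniqueness is then deduced from \cite{DSW23} and further obstruction calculations. We use none of these classification results. From this literature we take only the existence of $24$ products that were known before \cite{SWW26}.

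\subsection{Sketch of the proof}
A single product can have many splittings, and the idea is to look at only one of them. Let $\rho$ be the Weyl vector of $F$. Let $v=t\rho$ be its primitive multiple in $U\oplus L'$, and let $n$ be the order of $v$ in $\cD$.

First, the isotropic vectors that pair to $-1$ with $v$ form an affine space. Strong approximation in this space gives a splitting for which the last coordinate of $\rho$ is $1/t$, unless $F=\Phi_{12}$. The root system $R$ of that splitting has dimension $24\varepsilon+24/t$, and the Coxeter-type numbers of its components divide $n$.

Second, $v$ cuts $f$ into $n^2$ pieces, which are permuted by the modular group and have small poles. The valence formula gives an inequality $r\leq\beta(n,t)$, with a sharper version in the symmetric case. These conditions leave only seven extraneous root systems.

Third, singular weight forces one of the pieces to be a constant vector divided by a scalar function. In the anti-symmetric case this determines $|\cD|$, which removes six candidates. It also determines most of the principal part, which leads to uniqueness. In the symmetric case the Weyl orbit of $v$ is defined by congruences. This removes the last candidate and again gives uniqueness.

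Several ingredients are borrowed. Section \ref{sec:reflectivity} and the root system of Section \ref{sec:roots} reprove material from \cite{SWW23,SWW26}, using the Laplace operator argument of \cite{WW23} and the method of \cite[Example 13.7]{Bor98}. The valence formula is applied to combinations of components of $f$ in \cite{Sch17,Dit19} and especially in \cite[Section 3]{DSW23}, which is the closest precursor of Section \ref{sec:poles}. In the theory of vertex algebras, $v$ corresponds to the inner automorphism studied in \cite{ELMS21,CLM21}, and our pieces imitate the sectors of its orbifold. What we add is the choice of cusp, the sharp bound involving $t$, and the resulting exclusion and uniqueness arguments.

\subsection{Outline of the paper}
Section \ref{sec:prelim} states the general facts that we quote. Sections \ref{sec:reflectivity}--\ref{sec:poles} develop the three steps above. The products are constructed in Section \ref{sec:construction}. Sections \ref{sec:sym} and \ref{sec:anti} show that every product belongs to a row of the tables, and Section \ref{sec:unique} shows that each row contains one class.

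\begin{table}[ht]
\renewcommand\arraystretch{1.2}
\[
\begin{array}{c|c|c|c|c|c|c}
\hline
n&t&r&R&\prod k^{b_k}&|\cD|&\det P\\ \hline
1&1&24&\emptyset&1^{24}&1&\\
2&1&16&A_1^{16}&1^82^8&2^{10}&1\\
3&1&12&A_2^6&1^63^6&3^8&3^6\\
4&1&10&A_3^3A_1&1^42^24^4&2^{14}&2^{12}\\
5&1&8&A_4^2&1^45^4&5^6&5^6\\
6&1&8&A_5B_2A_1&1^22^23^26^2&2^63^6&2^43^6\\
7&1&6&A_6&1^37^3&7^5&7^5\\
8&1&6&D_5A_1&1^22^14^18^2&2^{15}&2^{13}\\
2&2&12&A_1^{12}&2^{12}&2^{14}&2^{12}\\
6&2&6&D_4A_2&2^36^3&2^83^5&2^83^5\\
10&2&4&C_4&2^210^2&2^65^4&2^65^4\\ \hline
\end{array}
\]
\caption{The anti-symmetric products. The cycle shape $\prod k^{b_k}$ and the lattice $P$ are explained in Section \ref{sec:anti}.}\label{tab:anti}
\end{table}

\begin{table}[ht]
\renewcommand\arraystretch{1.2}
\[
\begin{array}{c|c|c|c|c}
\hline
n&t&r&R&|\cD|\\ \hline
2&1&8&A_1^8&4\\
3&1&6&A_2^3&27\\
4&1&6&A_3A_1^3&64\\
5&1&4&A_4&125\\
6&1&6&B_2A_2A_1^2&108\\
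8&1&4&C_3A_1&512\\
10&1&4&B_3A_1&500\\
12&1&4&G_2B_2&1728\\ \hline
\end{array}
\qquad\quad
\begin{array}{c|c|c|c|c}
\hline
n&t&r&R&|\cD|\\ \hline
2&2&4&A_1^4&16\\
3&3&2&A_2&27\\
2&4&2&A_1^2&16\\
2&8&1&A_1&8\\
6&2&4&BC_1A_1A_2&144\\
10&4&2&BC_2&400\\
6&6&2&BC_1A_1&108\\
6&24&1&BC_1&72\\ \hline
\end{array}
\]
\caption{The symmetric products. The non-reduced root system $BC_l$ is that of $\mathfrak{osp}_{1|2l}$.}\label{tab:sym}
\end{table}

\section{Preliminaries}\label{sec:prelim}

\subsection{Borcherds' theta lift}
Put $\Lambda=U\oplus L$ and $M=U_1\oplus\Lambda$, where $U_1\cong U$. Then $\cD=L'/L=\Lambda'/\Lambda=M'/M$, and we use the same letter for a vector and its class. We write $Q(\lambda)=(\lambda,\lambda)/2$, $\ee(y)=e^{2\pi iy}$ and $\NN=\{0,1,2,\dots\}$. Vectors of $\Lambda'$ have coordinates $(a,x,b)$ with $Q((a,x,b))=Q(x)-ab$, and $x\in L'$ is identified with $(0,x,0)$.

The Weil representation $\varrho$ of $\Mp_2(\ZZ)$ acts unitarily on $\CC^{\cD}$, through a finite quotient, by
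\[
(\varrho(T)h)_\gamma=\ee(-Q(\gamma))\,h_\gamma,\qquad
(\varrho(S)h)_\gamma=\frac{\ee(r/8)}{\sqrt{|\cD|}}\sum_{\mu\in\cD}\ee((\gamma,\mu))\,h_\mu .
\]
An \textit{input} is a weakly holomorphic modular form $f$ of weight $-r/2$ for $\varrho$ with
\[
f_\gamma=\sum_{s\in Q(\gamma)+\ZZ}c(\gamma,s)\,q^{-s},\qquad c(\gamma,s)\in\ZZ\ \text{ for } s>0.
\]
It satisfies $f_{-\gamma}=f_\gamma$, and it is determined by its principal part because the weight is negative. For $\lambda\in M'$ we put $c(\lambda)=c(\lambda,Q(\lambda))$. The weakly holomorphic Jacobi form of weight $0$ and index $L$ attached to $f$ is
\[
\phi=\sum_{a\in\ZZ,\ x\in L'}c((a,x,1))\,q^a\zeta^x .
\]
For every such Jacobi form one has \cite[Proposition 2.6]{Gri18}
\begin{equation}\label{eq:AC}
\sum_{x\in L'}c(x)(x,\fz)^2=2C(\fz,\fz),\qquad
C=A-\sum_{a<0,\ x}\sigma_1(-a)\,c((a,x,1)),\qquad A=\frac1{24}\sum_{x\in L'}c(x).
\end{equation}

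Let $\cP\subset\Lambda\otimes\RR$ be the cone where $Q<0$ and $a,b>0$. On the tube domain $\{Z:\operatorname{Im}Z\in\cP\}$ we write $e^\lambda=\ee(-(\lambda,Z))$, so that $e^{(a,x,b)}=q^a\zeta^x\xi^b$. A \textit{root} is a vector $\alpha\in\Lambda'$ with $Q(\alpha)>0$ and $c(\alpha)\neq0$. The hyperplanes orthogonal to the roots cut $\cP$ into \textit{chambers}.

\begin{theorem}[{\cite[Sections 10 and 13]{Bor98}, \cite[Theorem 4.2]{Gri18}}]\label{th:Borcherds}
An input $f$ lifts to a meromorphic modular form $F$ of weight $c(0)/2$, with a multiplier of finite order, for the discriminant kernel $\widetilde\Orth{}^+(M)$. It has the following properties.
\begin{enumerate}
\item Its divisor is supported on the $\lambda^\perp$ with $\lambda\in M'$ primitive and $Q(\lambda)>0$. The order along $\lambda^\perp$ is $\sum_{k\geq1}c(k\lambda)$.
\item Let $\cW$ be a chamber, and write $\alpha>0$ if $(\alpha,\cW)<0$. There is a Weyl vector $\rho\in\Lambda\otimes\QQ$ such that, after scaling $F$,
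\begin{equation}\label{eq:product}
F=e^\rho\prod_{0<\alpha\in\Lambda'}(1-e^\alpha)^{c(\alpha)} .
\end{equation}
The Weyl vector of another chamber is $\rho+\sum c(\alpha)\alpha$, summed over the positive roots that are negative for that chamber.
\item The splitting $\Lambda=U\oplus L$ and an ordering of $L'$ determine a standard chamber. Its Weyl vector is $\rho=(A,B,C)$ with $B=-\frac12\sum_{x>0}c(x)x$, and
\begin{equation}\label{eq:FJ}
F=\vartheta\,\xi^C\big(1-\phi\,\xi+O(\xi^2)\big),\qquad
\vartheta=q^A\zeta^B\prod_{x>0}(1-\zeta^x)^{c(x)}\prod_{a\geq1,\ x\in L'}(1-q^a\zeta^x)^{c(x)} .
\end{equation}
\end{enumerate}
\end{theorem}

\subsection{Cusps}\label{subsec:cusps}
The \textit{exponents} of $F$ are the $\lambda$ for which $e^\lambda$ occurs in its Fourier expansion. We use three standard facts.

\begin{enumerate}
\item[(F1)] The exponents of a holomorphic modular form of weight $r/2$ are isotropic vectors of $\overline\cP$ \cite[Section 3]{Bor95}.
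\item[(F2)] (Eichler criterion \cite[Section 3]{GHS09}.) Two primitive vectors of $M'$ with the same norm and class are equivalent under the normal subgroup of $\widetilde\Orth{}^+(M)$ generated by the translations $Z\mapsto Z+\lambda$, $\lambda\in\Lambda$.
\item[(F3)] Holomorphic modular forms extend continuously to the Satake--Baily--Borel boundary \cite{BB66}. A rational isotropic vector $0\neq v'\in\overline\cP$ spans a boundary curve together with the cusp of $U_1$. On this curve $F$ restricts to the part of its expansion with exponents in $\QQ v'$. This part is an elliptic modular form in $\tau'=-(v',Z)$, and its cusp $\tau'=0$ is the $0$-dimensional cusp $\QQ v'$.
\end{enumerate}

\section{Reflectivity and the Weyl vector}\label{sec:reflectivity}

From now on $F$ is a singular automorphic product, so $c(0)=r$. Let $I\subset\cD$ be the orthogonal complement of $\{\gamma:f_\gamma\neq0\}$. The formula for $\varrho(S)$ shows that $f$ is invariant under translation by $I$. As $f_0\neq0$, the group $I$ is isotropic. Hence $f$ descends to the corresponding overlattice of $L$, with the same $\phi$ and $F$. We therefore assume that $L$ is canonical.

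\begin{lemma}\label{lem:reflective}
Let $\alpha$ be a root.
\begin{enumerate}
\item There is a positive integer $d=d_\alpha$ with $Q(\alpha)=1/d$ and $d\alpha\in\Lambda$.
\item Either $c(\alpha)=1$ and $c(2\alpha)=0$, or $c(\alpha)=-1$ and $c(2\alpha)=1$. We call $\alpha$ even or odd accordingly. In both cases $c(k\alpha)=0$ for $k\geq3$.
\item The reflection $\sigma_\alpha$ preserves $\Lambda$ and $f$, and $F\circ\sigma_\alpha=\pm F$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:product} and its logarithm, the differences of exponents generate the same group as the vectors $\lambda\in\Lambda'$ with $c(\lambda)\neq0$. This group contains $(1,0,0)$ and $(0,0,1)$, so it is $\Lambda'$ because $L$ is canonical. Thus an isometry that permutes the exponents preserves $\Lambda'$.

For any $\alpha\in\Lambda'$ with $Q(\alpha)>0$, put $m(\alpha)=\sum_{k\geq1}c(k\alpha)$. This is the order of $F$ along the affine hyperplane $(\alpha,Z)=1$. By (F1), $F$ is killed by the Laplace operator of $\Lambda\otimes\CC$. In the Taylor expansion normal to the hyperplane, the $j$-th coefficient therefore determines the $(j+2)$-nd linearly. So $m(\alpha)\in\{0,1\}$, and if $m(\alpha)=1$ then $F$ is odd under $Z\mapsto\sigma_\alpha Z+\alpha/Q(\alpha)$. In that case $\sigma_\alpha$ permutes the exponents and preserves $\Lambda'$.

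Suppose $m(\alpha)=1$, and choose $\alpha'=(a,x,1)$ with the class and norm of $\alpha$. Then $\sigma_{\alpha'}$ preserves $\Lambda'$ and $\alpha'$ is primitive, so $\alpha'/Q(\alpha')\in\Lambda$. This gives (1) for $\alpha$. Translation by $d\alpha\in\Lambda$ multiplies $F$ by a constant, so $F\circ\sigma_\alpha=\pm F$. Hence $\sigma_\alpha$ preserves the divisor, the principal part and $f$.

If $m(k\alpha)=1$, then $k\alpha/Q(k\alpha)\in\Lambda$ pairs with $\alpha$ to $2/k$, so $k\leq2$. M\"obius inversion now gives
\[
c(\alpha)=m(\alpha)-m(2\alpha),\qquad c(2\alpha)=m(2\alpha),\qquad c(k\alpha)=0\quad(k\geq3).
\]
This proves (2). For an odd root, (1) and (3) follow from the same statements for $2\alpha$.
\end{proof}

In particular, the only term of $\phi$ with a negative power of $q$ is $\varepsilon q^{-1}$, where $\varepsilon\in\{0,1\}$, and $A=C+\varepsilon$.

Let $W$ be the group generated by the $\sigma_\alpha$. Fix a chamber $\cW$ with Weyl vector $\rho$. For $y\in\cW$, \eqref{eq:product} shows that $\rho$ is the unique exponent $\lambda$ maximizing $(\lambda,y)$. So $w\cW$ has Weyl vector $w\rho$ for $w\in W$. A \textit{simple root} is the shortest positive root orthogonal to a wall of $\cW$. As for any discrete reflection group, the simple reflections generate $W$, every mirror is conjugate to a wall, and positive roots are non-negative combinations of simple ones. Roots exist because $f\neq0$.

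\begin{lemma}\label{lem:Weyl}
\begin{enumerate}
\item A simple root $\alpha$ satisfies $\sigma_\alpha\rho=\rho+\alpha$ and $(\rho,\alpha)=-Q(\alpha)$. The coefficient of $e^{\rho+\alpha}$ in $F$ is $-c(\alpha)$. No root is orthogonal to $\rho$.
\item There is a positive integer $t$ such that $v=t\rho$ is primitive in $\Lambda'$. If odd roots exist, then $t$ is even.
\item All exponents lie in $W(\rho+\NN v)$.
\item The lattice $\Lambda'$ is generated by $v$ and the simple roots. If $n$ is the order of $v$ in $\cD$, then all $d_\alpha$ and the level of $\cD$ divide $nt$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Crossing the wall $\alpha^\perp$ adds $\alpha$ to $\rho$ if $\alpha$ is even, and $2\alpha-\alpha$ if $\alpha$ is odd. The order of $F$ along $\alpha^\perp$ is $1$ or $0$ respectively, so $F\circ\sigma_\alpha=-c(\alpha)F$. It follows that $(\rho,\alpha)<0$ for every positive root.

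(2) Define $t\in\QQ_{>0}$ by primitivity. For simple $\alpha$ we have $(d_\alpha\alpha,v)=-t$. Here $d_\alpha\alpha\in\Lambda$, and $\frac12d_\alpha\alpha=d_{2\alpha}\cdot2\alpha\in\Lambda$ if $\alpha$ is odd.

(3) Fix $y\in\cW$, and let $\lambda$ be an exponent maximizing $(\lambda,y)$ within its $W$-orbit. Then $(\lambda,\alpha)\leq0$ for every $\alpha$ occurring in \eqref{eq:product}, so $(\lambda,\lambda-\rho)\leq0$. Also $(\lambda,\rho)\leq0$, and the two numbers add up to $(\lambda,\lambda)=0$. So the isotropic vectors $\lambda$ and $\rho$ are orthogonal, hence proportional.

(4) By (1) and (3), differences of exponents lie in the span of $v$ and the simple roots. For simple $\alpha$ we have $nt/d_\alpha=-(\alpha,nv)\in\ZZ$. Thus $nt\lambda\in\Lambda$ and $ntQ(\lambda)\in\ZZ$ for all generators $\lambda$.
\end{proof}

\section{Root systems from minimal cusps}\label{sec:roots}

The next proposition is the key to the paper. Note that $t$ and $n$ do not depend on the chamber, whereas $C$ depends on the splitting of $\Lambda$.

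\begin{proposition}\label{prop:minimal}
There is a splitting $\Lambda=U\oplus L$ for which $C=1/t$ or $C=0$.
\end{proposition}

\begin{proof}
We look for an isotropic $z\in\Lambda$ that is primitive in $\Lambda'$ and has $(z,v)=-1$. Fix a rational isotropic $z_0$ with $(z_0,v)=-1$, and let $K=\Lambda\cap z_0^\perp\cap v^\perp$. Over $\QQ$ or $\QQ_p$, the isotropic vectors pairing to $-1$ with $v$ are exactly the
\[
z(y)=z_0+y+Q(y)v,\qquad y\in K\otimes\QQ\ \text{ or }\ K\otimes\QQ_p .
\]
Put $\Lambda_p=\Lambda\otimes\ZZ_p$. Let $Y_p$ be the open set of $y\in K\otimes\QQ_p$ with $z(y)\in\Lambda_p\setminus p\Lambda_p'$.

If $z_0,v\in\Lambda_p$, which holds for almost all $p$, then $Y_p\supset K\otimes\ZZ_p$. Moreover, $Y_p$ is never empty. Indeed, the isotropic vectors $(1,0,0)$ and $(Q(x),x,1)$ with $x\in L$ are primitive in $\Lambda'$ and generate $\Lambda$. Since $v$ is primitive in $\Lambda'$, one of them pairs with $v$ to a $p$-adic unit, and we rescale it. By the Chinese remainder theorem some $y\in K\otimes\QQ$ lies in every $Y_p$. We take $z=z(y)$.

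As $(z,\Lambda)=\ZZ$ and $z\in\overline\cP$, there is a splitting with $z=(1,0,0)$. In these coordinates the exponent $\rho$ has last coordinate $1/t$, so $0\leq C\leq1/t$ by \eqref{eq:FJ}. The new standard Weyl vector lies in $W\rho\subset\frac1t\Lambda'$, so $tC\in\ZZ$.
\end{proof}

We call such a splitting \textit{minimal}. From now on we fix one, together with its standard chamber. Put
\[
R=\{x\in L'\setminus\{0\}:c(x)\neq0\},\qquad \dim R=r+\sum_{x\in R}c(x)=24A .
\]
If $R$ is empty, then $C=0$ and $r/24=A=\varepsilon$. So $r=24$, $\rho=(1,0,0)$ and $n=t=1$. Then $\cD=0$, $f=1/\Delta$ and $F=\Phi_{12}$. \textit{We leave this case aside until Section \ref{subsec:end}.}

By Lemma \ref{lem:reflective}, $R$ is a root system, possibly non-reduced, and $c(x)=-1$ exactly for the shortest roots of the components $BC_l$. For a component $R_j$ of rank $l$ with a shortest root $x_0$, define
\[
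\nu=\frac1l\sum_{x\in R_j}c(x)\frac{Q(x)}{Q(x_0)} .
\]
The types $F_4$ and $E_l$ have dimension greater than $48$. For the others we have:
\[
\renewcommand\arraystretch{1.2}
\begin{array}{c|c|c|c|c|c|c}
&A_l&B_l&C_l&D_l&G_2&BC_l\\ \hline
\dim&l^2+2l&2l^2+l&2l^2+l&2l^2-l&14&2l^2-l\\
\nu&l+1&4l-2&2l+2&2l-2&12&4l+2
\end{array}
\]

\begin{proposition}\label{prop:R}
The root system $R$ has rank $r$ and dimension $24\varepsilon+24/t$, so $t\mid24$. In each component the shortest roots have $Q=1/(t\nu)$, and $\nu\mid n$. Moreover $v=(1+\varepsilon t,\ell,1)$, where $\ell=tB\in L'$.
\end{proposition}

\begin{proof}
No root is orthogonal to $\rho$, so $B\neq0$. From $Q(B)=AC$ we get $C\neq0$, hence $C=1/t$. By \eqref{eq:AC}, $R$ spans $L\otimes\QQ$. Taking the trace of \eqref{eq:AC} on a component gives $\nu Q(x_0)=C$. If we choose $x_0$ simple in $R$, then $(x_0,B)=-Q(x_0)$. Thus $(x_0,v)=-1/\nu$, and $\nu\mid n$.
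\end{proof}

\section{Pole orders of the input}\label{sec:poles}

Let $u\in\cD$ be isotropic of order $N$. The space $\CC^\cD$ is the orthogonal sum, over $a,b\in\ZZ/N\ZZ$, of the spaces
\[
E_{a,b}=\{h:\ h_\gamma=0\text{ unless }(\gamma,u)=a/N,\quad h_{\gamma+u}=\ee(b/N)h_\gamma\}.
\]
The projection $\pi_{a,b}$ onto $E_{a,b}$ is given by
\[
(\pi_{a,b}h)_\gamma=\frac1N\sum_{k\bmod N}\ee(-kb/N)\,h_{\gamma+ku}\qquad\text{if }(\gamma,u)=a/N .
\]
The definition of $\varrho$ gives $\varrho(T)E_{a,b}=E_{a,b-a}$ and $\varrho(S)E_{a,b}=E_{-b,a}$. So if $h$ is a modular form for $\varrho$ and $g\in\Mp_2(\ZZ)$ has top row $(a,b)$, then
\begin{equation}\label{eq:permute}
(\pi_{1,0}h)|g=\varrho(g)\,\pi_{a,b}h .
\end{equation}
These top rows run evenly through the \textit{primitive} pairs modulo $N$, those with $\gcd(a,b,N)=1$. Let $o(h)$ denote the largest $s$ for which $q^{-s}$ occurs in $h$.

\begin{lemma}\label{lem:valence}
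Let $h$ be weakly holomorphic of weight $-r/2$ for $\varrho$. Either $\pi_{a,b}h=0$ for all primitive pairs, or the average of $o(\pi_{a,b}h)$ over the primitive pairs is at least $r/24$. In particular, $o(h)<r/24$ implies $h=0$.
\end{lemma}

\begin{proof}
If we are not in the first case, then $\pi_{1,0}h$ has a component $h_1\neq0$ by \eqref{eq:permute}. The product of the $h_1|g$ over the $J$ cosets of $\ker\varrho$ is a nonzero form of level one and weight $-Jr/2$. By the valence formula it has a pole of order at least $Jr/24$. On the other hand $o(h_1|g)\leq o(\pi_{a,b}h)$. For the last claim take $u=0$.
\end{proof}

Unless stated otherwise, we take $u=v$ and $N=n$. Write $m_p$ for the $p$-part of an integer $m$. If $a/n$ has order $m$ in $\QQ/\ZZ$, put
\[
\omega(a)=\prod_{p\mid m}\frac1{m_pt_p}.
\]
We also define
\[
\beta(n,t)=24\prod_{p^k\|n}\frac{1+\big(k-(k-1)/p\big)/t_p}{p^k+p^{k-1}} .
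\]
Note that $\beta(n,t)\leq\beta(n,1)$, and that $\beta$ strictly decreases when $n$ is replaced by a proper multiple.

\begin{lemma}\label{lem:poles}
If $(\gamma,v)=a/n$, then $o(f_\gamma)\leq\omega(a)$. The average of $\omega(a)$ over the primitive pairs $(a,b)$ is $\beta(n,t)/24$.
\end{lemma}

\begin{proof}
A pole of $f_\gamma$ comes from a root $\alpha=(*,*,1)$ in the class $\gamma$ and has order $1/d_\alpha$. The vector $\rho-\sigma_\alpha\rho=d_\alpha(\alpha,\rho)\alpha$ lies in $\Lambda'$, so $d_\alpha(\alpha,v)\in t\ZZ$. As $(\alpha,v)$ has denominator $m$, we get $m_pt_p\mid d_\alpha$ for each $p\mid m$.

The average is a product of local averages. For $p^k\|n$, the proportion of primitive pairs with $m_p=p^i$ is $\varphi(p^i)/(p^k+p^{k-1})$ if $i<k$, and $p^k/(p^k+p^{k-1})$ if $i=k$. Summing gives the formula.
\end{proof}

The restriction of $F$ to the boundary curve of $v$ is $H(n\tau')$, where
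\[
H(\tau)=q^{1/nt}\prod_{k\geq1}(1-q^{k/n})^{c(kv)} .
\]

\begin{lemma}\label{lem:height}
Let $\alpha\in\Lambda'$ satisfy $(\alpha,v)=-1/n$. Then $H\cdot\sum_{k\bmod n}f_{\alpha+kv}$ is a constant, equal to $0$ or $\pm1$. If $Q(\alpha)=1/nt$, the constant equals $c(\alpha)$, and the coefficient of $e^{\rho+\alpha}$ in $F$ is $-c(\alpha)$. Consequently $\pi_{1,0}f$ is a constant vector divided by $H$.
\end{lemma}

\begin{proof}
Every vector in \eqref{eq:product} other than the multiples of $v$ pairs with $v$ to a negative multiple of $1/n$. So the part of $F$ with exponents in $\rho+\alpha+\ZZ v$ is
\[
-e^\rho\prod_{k\geq1}(1-e^{kv})^{c(kv)}\cdot\sum_{k\in\ZZ}c(\alpha+kv)\,e^{\alpha+kv}.
\]
Replace each $e^\lambda$ in the expanded series by $q^{-Q(\lambda)}$. By (F1) the result is a constant. Since $Q(\rho+jv+\alpha+kv)=Q(\alpha+kv)-1/nt-j/n$, the result is also $-H\sum_{k\bmod n}f_{\alpha+kv}$. The value of the constant is read off from the coefficient of $q^{-1/nt}$ in the sum. The last claim uses $f_{-\gamma}=f_\gamma$.
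\end{proof}

\section{Construction of singular automorphic products}\label{sec:construction}

\begin{proposition}\label{prop:existence}
For each row of Tables \ref{tab:anti} and \ref{tab:sym} there is a singular automorphic product of the stated symmetry type whose root system at some splitting is $R$, scaled as in Proposition \ref{prop:R}.
\end{proposition}

\begin{proof}
The empty root system belongs to $\Phi_{12}$ \cite{Bor95}, and $BC_1$ belongs to the product of Gritsenko and Nikulin on $2U\oplus A_1(36)$ \cite{GN98}. Now let $\mathfrak g$ be a semi-simple Lie algebra on Schellekens' list, or one of dimension $24$ with levels $h^\vee$, or one of $A_{1,4}^4$, $A_{2,9}$, $A_{1,8}^2$, $A_{1,16}$. By \cite[Theorem 1.3]{SWW23} there is a singular product for which $\vartheta$ is the denominator of $\hat{\mathfrak g}$. This covers all reduced $R$ in the tables.

For the three remaining rows we use the inputs found in \cite{SWW26} and verify them directly. Put $L'=\ZZ R$ and $m=t+1$, and define $\vartheta$ from $R$ by \eqref{eq:FJ}. It is a Jacobi form of weight $r/2$ and index $L(1/t)$ with the character of $\eta^{24/t}$. By \cite[Proposition 3.1]{CG13}, its Hecke transform
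\[
\Theta=m^{r/2-1}\vartheta(m\tau,m\fz)+\frac1m\sum_{b\bmod m}\vartheta\Big(\frac{\tau+bt}m,\fz\Big)
\]
has the same weight and character, and index $L(m/t)$.

The zeros of $\vartheta$ are simple. They occur where, for an indivisible $x\in R$, the point $(x,\fz)$ of $\CC/(\ZZ\tau+\ZZ)$ has order $1$ ($x$ even) or $2$ ($x$ odd). Isogenies of odd degree $m$ preserve these conditions, so every summand of $\Theta$ vanishes there. Hence $\phi=-\Theta/\vartheta$ is a weak Jacobi form of weight $0$ and index $L$, invariant under the automorphisms of $R$.

Choose coordinates as follows.
\begin{itemize}
\item $BC_2$: $L'=\ZZ^2$, $Q=(x_1^2+x_2^2)/40$ and $L=20\ZZ^2$.
\item $BC_1A_1$: $L'=\ZZ^2$, $Q=x_1^2/36+x_2^2/12$ and $L=18\ZZ\times6\ZZ$.
\item $BC_1A_1A_2$: $L'=\ZZ^2\times\mathcal E$, $Q=x_1^2/12+x_2^2/4+|x_3|^2/6$ and $L=6\ZZ\times2\ZZ\times2\theta\mathcal E$. Here $\mathcal E$ is the ring of Eisenstein integers and $\theta=\sqrt{-3}$.
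\end{itemize}
Every class has a representative with $Q\leq5$, $3$, $5/3$ respectively, so it suffices to carry out the division up to $q^4$, $q^2$, $q^1$. The constant term of $\phi$ is $r$. Up to $L$ and automorphisms of $R$, the terms $q^a\zeta^x$ with $a<Q(x)$ are the following, always with $a=\lfloor Q(x)\rfloor$:
\[
\renewcommand\arraystretch{1.2}
\begin{array}{c|l|l}
R&\text{coefficient }1&\text{coefficient }-1\\ \hline
BC_2&(1,1),\,(2,0),\,(9,1),\,(8,8),\,(10,5),\,(9,9),\,(10,8)&(1,0),\,(5,4),\,(9,0)\\
BC_1A_1&(0,1),\,(2,0),\,(6,1),\,(8,2),\,(9,0)&(1,0),\,(5,2)\\
BC_1A_1A_2&(0,0,1),\,(0,1,0),\,(2,0,0),\,(3,1,1),\,(3,0,\theta)&(1,0,0),\,(2,1,\theta)
\end{array}
\]
In each row, $c(\gamma,s)=-1$ with $s>0$ implies $c(2\gamma,4s)=1$. By Theorem \ref{th:Borcherds}(1) the lift is holomorphic, and it has weight $r/2$.
\end{proof}

\section{Classification: symmetric case}\label{sec:sym}

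In this section $\varepsilon=0$, so $v=(1,\ell,1)$ and $\dim R=24/t$.

\begin{lemma}\label{lem:nonvanishing}
The form $F$ does not vanish at the cusp $\QQ v$. For $b$ prime to $n$, the form $\pi_{0,b}f$ has no pole.
\end{lemma}

\begin{proof}
The even lattice $K=L+\ZZ\ell$ has discriminant form $v^\perp/\langle v\rangle$. The sums $\sum_{k\bmod n}f_{\gamma+kv}$ with $\gamma\in v^\perp$ define a Jacobi form of weight $0$ and index $K$. It has no negative powers of $q$, since $o(f)<1$. For $x\in K'$, its coefficient of $q^0\zeta^x$ is
\[
\sum_{k\bmod n}c\big(((x,\ell),x,0)+kv\big).
\]
The vectors in this sum are orthogonal to $v$ and have $Q=Q(x)$. So the sum vanishes for $x\neq0$ by Lemma \ref{lem:Weyl}(1). Then \eqref{eq:AC} shows that it vanishes for $x=0$ as well.

Thus the periodic sequence $c(kv)$ has bounded partial sums, and $\sum_{k\geq1}c(kv)y^k=O(y)$ on $0<y<1$ by partial summation. Hence
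\[
\log\prod_{k\geq1}(1-y^k)^{c(kv)}=-\sum_{j\geq1}\frac1j\sum_{k\geq1}c(kv)y^{jk}=O\big(|\log(1-y)|\big).
\]
So $H^{\pm1}$ grows at most polynomially as $\tau\to0$ along the imaginary axis, and $H$ has order $0$ at that cusp. The first claim follows from (F3). The second follows for $b=-1$ from Lemma \ref{lem:height} and \eqref{eq:permute}. It follows for the other $b$ by Galois conjugation, since the principal part of $f$ is rational.
\end{proof}

\begin{lemma}\label{lem:orbit}
A primitive isotropic vector $(a,x,b)\in\Lambda'\cap\overline\cP$ lies in $V=Wv$ if and only if $\zeta^{x/t}$ occurs in $\vartheta$. Moreover $L'=\ZZ R+\ZZ\ell$, the number $n$ is the least common multiple of the $\nu$, and every splitting of $\Lambda$ is minimal.
\end{lemma}

\begin{proof}
Let $v'\in\Lambda'\cap\overline\cP$ be primitive, isotropic and congruent modulo $\Lambda$ to an element of $V$. By Lemma \ref{lem:nonvanishing} and (F2), $F$ does not vanish at the cusp $\QQ v'$. By (F3) some exponent lies in $\QQ v'$, so $v'\in V$ by Lemma \ref{lem:Weyl}(3).

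Hence $(a,x,b)\in V$ if and only if $(Q(x),x,1)\in V$. This holds in every splitting, so all splittings are minimal. By Lemma \ref{lem:Weyl}(3), the exponents with last coordinate $1/t$ are the $v'/t$ with $v'=(*,*,1)\in V$. Together with \eqref{eq:FJ} this proves the first claim.

It follows that $x\in\ell+t\ZZ R$ for all $(a,x,b)\in V$. For a simple root $\alpha$ we have $v+t\alpha\in V$, so the middle coordinate of $\alpha$ lies in $\ZZ R$. Now Lemma \ref{lem:Weyl}(4) gives $L'$. Finally $(\ell,\ell)=2$, and the pairings of $\ell$ with a component of $R$ generate $\frac1\nu\ZZ$. This gives $n$.
\end{proof}

\begin{theorem}\label{th:sym}
The data $(n,t,r,R,|\cD|)$ of a symmetric product form a row of Table \ref{tab:sym}.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:R} and Lemma \ref{lem:orbit}, the type of $R$ determines the other data. The table contains all reduced root systems whose dimension divides $24$. So let $R$ be non-reduced. Then $t$ is even and $\dim R\leq12$. The possible components are $BC_1$, $A_1$, $BC_2$, $A_2$, $B_2$. They have dimensions $1,3,6,8,10$ and $\nu=6,2,10,3,6$, so $n\in\{6,10,30\}$.

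Suppose $n=30$. Then $R$ contains $BC_2$ and has dimension $12$, so it is $BC_2BC_1^6$ or $BC_2BC_1^3A_1$. Apply Lemma \ref{lem:valence} to $u=3v$, which has order $10$. A simple odd root of $BC_2$ pairs with $u$ to $-3/10$, so some primitive projection of $f$ is nonzero. Lemma \ref{lem:poles} gives $r\leq\beta(10,2)=4$, a contradiction.

If $n=6$ or $10$, some component has $\nu=n$, so $\pi_{1,0}f\neq0$ by Lemma \ref{lem:height}. By Lemma \ref{lem:nonvanishing}, the pairs with $a=0$ contribute nothing to the average. Their proportion is $1/12$ or $1/18$. For $n=10$ we get $r\leq\beta(10,t)-4/3\leq8/3$, so $R=BC_2$. For $n=6$ we get $r\leq2(1+1/t_2)(1+1/t_3)-2$:
\[
\begin{array}{c|cccccc}
t&2&4&6&8&12&24\\ \hline
\dim R&12&6&4&3&2&1\\
r\leq&4&3&2&2&1&1
\end{array}
\]
Since $R$ contains $BC_1$, it is $BC_1A_1A_2$, $BC_1^2B_2$, $BC_1A_1$ or $BC_1$.

It remains to exclude $BC_1^2B_2$. Here $t=2$, and we may take $L'=\ZZ^4$, $Q(x)=|x|^2/12$, $L=6\ZZ^4$ and $\ell=(1,1,3,1)$. The vector $\alpha=(1,(2,2,2,1),1)$ has $Q(\alpha)=1/12$ and $(\alpha,v)=-1/6$. The class of $v+2\alpha=(3,(5,5,7,3),3)$ is $(-1,-1,1,3)$, which is conjugate to $\ell$ under the Weyl group of $R$. So $v+2\alpha\in V$, and $\alpha$ is a root by Lemma \ref{lem:height}.

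The class $(1,-1,3,1)$ also meets $V$, and $\sigma_\alpha$ sends it to $(1,-1,3,1)-14\,(2,2,2,1)$. The first coordinate of this vector is divisible by $3$. But by the quintuple product identity, a component $BC_1$ contributes the factor $\sum_k\big(\frac{12}k\big)q^{k^2/24}\zeta^{k/2}$ to $\vartheta$. This contradicts Lemma \ref{lem:orbit}.
\end{proof}

\section{Classification: anti-symmetric case}\label{sec:anti}

In this section $\varepsilon=1$. Let $P\supset L$ be the dual lattice of $\ZZ R$. Let $\one_X$ be the characteristic function of $X=\{\gamma\in\cD:(\gamma,v)=1/n\}$.

\begin{lemma}\label{lem:candidates}
The triple $(n,t,R)$ appears in Table \ref{tab:anti} or Table \ref{tab:extra}. In every case $r=\beta(n,t)$.
\end{lemma}

\begin{table}[ht]
\renewcommand\arraystretch{1.2}
\[
\begin{array}{c|c|c|c|c|c}
\hline
n&t&R&\prod k^{b_k}&|\cD|&\det P\\ \hline
6&1&D_4B_2^2&1^22^23^26^2&2^63^6&2^23^8\\
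6&2&A_5BC_1&2^36^3&2^83^5&2^{10}3^5\\
3&3&A_2^4&3^8&3^{10}&3^{12}\\
2&4&A_1^{10}&1^{-4}2^{14}&2^{16}&2^{20}\\
6&6&D_4&6^4&2^63^6&2^63^8\\
2&8&A_1^9&1^{-6}2^{15}&2^{17}&2^{27}\\ \hline
\end{array}
\]
\caption{The six extraneous anti-symmetric candidates.}\label{tab:extra}
\end{table}

\begin{proof}
The term $q^{-1}$ occurs in $f_0$ and in no other component, so $\pi_{0,1}f\neq0$. Lemmas \ref{lem:valence} and \ref{lem:poles} give $r\leq\beta(n,t)$. We combine this with $\nu\mid n$ and $\dim R=24+24/t$.

Let $r\leq4$. As $24<\dim R\leq48$, either $t=2$ and $R\in\{C_4,B_4\}$, or $t=6$ and $R\in\{D_4,G_2^2,BC_4\}$. The values of $\nu$ are $10,14$ and $6,12,18$. Since $\beta(10,2)=\beta(6,6)=4$ and $\beta(14,2)=3$, only $C_4$ with $n=10$ and $D_4$ with $n=6$ remain.

Let $r\geq5$. The integers $n\geq2$ with $\beta(n,1)\geq5$ are:
\[
\begin{array}{c|cccccccccc}
n&2&3&4&5&6&7&8&9&10&12\\ \hline
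\beta(n,1)&16&12&10&8&8&6&6&16/3&16/3&5
\end{array}
\]
\begin{enumerate}
\item $n=2$. Then $R=A_1^r$ with $r=8+8/t$, so $t\in\{1,2,4,8\}$.
\item $n=3,5,7,9$. The only possible component is $A_2$, $A_4$, $A_6$, $A_2$ respectively. We obtain $A_2^6$, $A_4^2$, $A_6$ with $t=1$, and $A_2^4$ with $t=3$. The rank rules out $n=9$.
\item $n=4$. The components are $A_1$ and $A_3$, so $3\mid\dim R$, $t\mid8$ and $\dim R\leq5r$. With $r\leq4+6/t$ this forces $t=1$ and $R=A_3^3A_1$.
\item $n=8$. The components are $A_1,A_3,C_3,D_5$, so again $t\mid8$. From $5\leq r\leq2+4/t$ we get $t=1$. Without $D_5$ we would have $\dim R\leq7r\leq42$. So $R=D_5A_1$.
\item $n=6,10,12$. If $r=5$, then $\dim R$ is odd, so $8\mid t$ and $\beta(n,t)\leq9/2$, which is impossible. Hence $r\geq6$ and $n=6$. Either $t=1$ and $r\leq8$, or $t=2$ and $r=6$. The components are $A_1,BC_1,A_2,B_2,D_4,A_5$. As $\dim R>5r$, one of the last two occurs. We obtain $A_5B_2A_1$ and $D_4B_2^2$ for $t=1$, and $A_5BC_1$ and $D_4A_2$ for $t=2$.
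\end{enumerate}
Evaluating $\beta$ in these sixteen cases gives $r=\beta(n,t)$.
\end{proof}

\begin{theorem}\label{th:anti}
The data $(n,t,r,R,|\cD|)$ of an anti-symmetric product form a row of Table \ref{tab:anti}. The form $\pi_{0,1}f$ is supported on $\langle v\rangle$, and for all primitive pairs $(a,b)$ we have
\begin{equation}\label{eq:primitive}
o(\pi_{a,b}f)=\omega(a),\qquad \pi_{1,0}f=\frac{\one_X}{nH},\qquad H=\prod_k\eta(\tau/k)^{b_k}.
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:height} and \eqref{eq:permute}, $\pi_{0,\pm1}f$ is a scalar function times a constant vector. The coefficient of $q^{-1}$ shows that this vector is $\pi_{0,\pm1}\one_{\{0\}}$, which is supported on $\langle v\rangle$. Applying $\varrho(S)$, we see that $\pi_{1,0}f$ is proportional to $\one_X$. So $\pi_{1,0}f=\pm\one_X/(nH)$.

As $r=\beta(n,t)$, all the inequalities $o(\pi_{a,b}f)\leq\omega(a)$ are equalities. Thus $H|g$ vanishes to order $\omega(a)$ when $g$ has top row $(a,b)$. The corresponding order of $\eta(\tau/k)$ is $\gcd(a,k)^2/(24k)$. The cycle shapes in Tables \ref{tab:anti} and \ref{tab:extra} satisfy
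\[
\sum_kb_k=r,\qquad \frac1{24}\sum_kb_k\frac{\gcd(a,k)^2}k=\omega(a)\quad\text{for all }a\mid n .
\]
So $H/\prod\eta(\tau/k)^{b_k}$ has weight $0$ and has neither zeros nor poles, even at the cusps. It is therefore constant, and equal to $1$.

Since $\varrho(S)$ is unitary, $\|\pi_{1,0}f(-1/\tau)\|^2=|\tau|^{-r}\|\pi_{0,-1}f(\tau)\|^2$. Let $\tau\to i\infty$, and use $|X|=|\cD|/n$ and $|\eta(-1/(k\tau))|^2=|k\tau|\,|\eta(k\tau)|^2$. The two sides are asymptotic to $|\tau|^{-r}|q|^{-2}$ times $|\cD|\,n^{-3}\prod k^{-b_k}$ and $n^{-1}$ respectively. Hence
\begin{equation}\label{eq:det}
|\cD|=n^2\prod_kk^{b_k}.
\end{equation}
On the other hand, $|\cD|=[P:L]^2\det P$, and $\det P=1/\det(\ZZ R)$ is known from Proposition \ref{prop:R}. In no row of Table \ref{tab:extra} does $\det P$ divide \eqref{eq:det}, so these rows do not occur.

In each remaining row, $R$ is reduced and has a component with $\nu=n$. By Lemma \ref{lem:height}, the sign of $\pi_{1,0}f$ is therefore positive.
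\end{proof}

\section{Uniqueness of singular automorphic products}\label{sec:unique}

Let $F$ and $\tilde F$ belong to the same row of Table \ref{tab:anti} or \ref{tab:sym}. We mark the objects attached to $\tilde F$ by a tilde, and we show that the two products are conjugate.

\subsection{The symmetric case}
Identify the two root systems and their positive roots. By Lemma \ref{lem:orbit}, $F$ and $\tilde F$ then have the same $\vartheta$, $L$, $\rho$ and $V$. For $v'\in V$, let $s(v')=\pm1$ be the coefficient of $e^{v'/t}$ in $F$.

The function $\tilde F/F$ transforms with a character of $\widetilde\Orth{}^+(M)$ that is trivial on translations. So it is invariant under the group in (F2). On the boundary curve of $v'$ it equals
\[
\frac{\tilde s(v')}{s(v')}\cdot\frac{\tilde H(n\tau')}{H(n\tau')} .
\]
By Lemma \ref{lem:nonvanishing}, the second factor has a finite nonzero value at $\tau'=0$. Evaluating at the cusp $\QQ v'$ shows that $\tilde s(v')/s(v')$ depends only on the class of $v'$. Each class has a representative $(*,*,1)\in V$, for which both signs are read off from $\vartheta$. So $\tilde s=s$.

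The set $V$ determines the chambers, since the chamber of $v'/t$ consists of the $y\in\cP$ for which $v'$ alone maximizes $(\,\cdot\,,y)$ on $V$. By Lemma \ref{lem:Weyl}(1), the simple roots are the $\alpha=(v'-v)/t$ for the chambers adjacent to $\cW$, and $c(\alpha)=-s(v')$. So $F$ and $\tilde F$ have the same roots with the same signs, and $f=\tilde f$.

\subsection{The anti-symmetric case}
Suppose first that $t=1$ and that $n=p$ is prime. Then $\cD$ has level $p$, so it is determined by its order and signature \cite[Chapter 15]{CS99}. Hence $M$ is determined \cite[Corollary 1.13.3]{Nik80}. After identifying the two lattices, we have $o(f-\tilde f)\leq1/p<2/(p+1)=r/24$. So $f=\tilde f$ by Lemma \ref{lem:valence}.

In the six other rows, $R$ determines $L$.
\begin{itemize}
\item For $t=1$ and $n=4,6,8$, the lattice $P$ is integral and odd, and $[P:L]=2$. So $L$ is the even sublattice of $P$.
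\item For $(n,t)=(6,2)$ and $(10,2)$ we have $L=P$. This is $D_4(6)\oplus A_2(2)$ and $D_4(10)$ respectively.
\item For $(n,t)=(2,2)$, $L$ has index $2$ in $P=12A_1$. It contains no vector with $Q=1$, since such a vector would lie in $R$. So $L=D_{12}(2)$.
\end{itemize}
We may thus assume that $F$ and $\tilde F$ have the same $L$, $R$ and $v$. Put $h=f-\tilde f$. By \eqref{eq:primitive} and \eqref{eq:permute},
\begin{equation}\label{eq:h}
\pi_{a,b}h=0\quad\text{for all primitive pairs }(a,b).
\end{equation}
Moreover, $\pi_{a,1}f$ is a scalar function times $\varrho(S)\varrho(T)^a\one_X$. The component of this vector at $\gamma$ is a fixed multiple of $\sum_{\mu\in X}\ee((\gamma,\mu)-aQ(\mu))$. The substitution $\mu\mapsto\mu+y$ gives
\begin{equation}\label{eq:Gauss}
(\pi_{a,1}f)_{\gamma+ay}=\ee\big((\gamma,y)+aQ(y)\big)\,(\pi_{a,1}f)_\gamma\qquad\text{for }y\in v^\perp\subset\cD .
\end{equation}
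We write $\cD[k]$ for the $k$-torsion subgroup and $\cD_p$ for the $p$-part of $\cD$.

\subsubsection{The rows with $t=1$ and $n=4,6,8$}
There are no odd roots. By symmetry it suffices to show that each simple root $\alpha$ of $F$ is a root of $\tilde F$. Put $d=d_\alpha$ and $j=n/d$. The class $\gamma$ of $-\alpha$ satisfies
\begin{equation}\label{eq:type}
d\gamma=0,\qquad Q(\gamma)=1/d,\qquad(\gamma,v)=j/n .
\end{equation}
Let $\kappa(\gamma)$ be the coefficient of $q^{-1/d}$ in $n(\pi_{j,1}f)_\gamma$. By \eqref{eq:h} it is the same for $\tilde f$. A class $\gamma+kv$ contributes to it only if it satisfies \eqref{eq:type}, that is, if $j$ and $d$ both divide $k$. So $\kappa(\gamma)=c(\gamma,1/d)$ when $\gcd(j,d)=1$, and then we are done.

Otherwise $(n,d)$ is $(4,2)$, $(8,2)$ or $(8,4)$, and
\[
\kappa(\gamma)=c(\gamma,1/d)-c(\gamma+\tfrac n2v,1/d).
\]
All these coefficients are $0$ or $1$, so it is enough to prove that $\kappa(\gamma)\neq0$. Since $o(\pi_{j,1}f)=1/d$, we have $\kappa(\gamma')\neq0$ for some solution $\gamma'$ of \eqref{eq:type}. We claim that $\gamma-\gamma'\in j\cD$.

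For $n=4$, the group $\cD$ has level $4$ and order $2^{14}$, and it has the subquotient $P'/P\cong(\ZZ/4)^6$. So $\cD[2]/2\cD$ is a $2$-elementary discriminant form of order at most $4$ and signature $2$. It must be that of $2A_1$, which has a single element with $Q=1/2$.

For $n=8$ we have $L=D_5'(8)\oplus\ZZ(4)$ and $\cD\cong\ZZ/2\times\ZZ/4\times(\ZZ/8)^4$, of level $8$. In a Jordan decomposition the first two factors have generators $g_1$ and $g_2$ with $4Q(g_1)$ and $8Q(g_2)$ odd. So the solutions of \eqref{eq:type} lie in $2g_2+4\cD$ if $d=2$, and in $g_1+2\cD$ if $d=4$.

This proves the claim. Write $\gamma-\gamma'=jy$ and $(y,v)=i/n$. Then $n\mid ij$ and $n\cD=0$. Replacing $y$ by $y-i\mu$ with $\mu\in X$, we may assume $y\in v^\perp$. Now \eqref{eq:Gauss} gives $\kappa(\gamma)\neq0$.

\subsubsection{The rows with $t=2$ and $n=2p$, where $p=3,5$}
Here $r/24=1/(p+1)$, and every $d_\alpha$ divides $4p$.

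\textit{Step 1: $c(\gamma,1/p)=1$ for all $\gamma\in\cD_p$ with $Q(\gamma)=1/p$.} Suppose first that $(\gamma,v)=a/n\neq0$. Then $c(\gamma,1/p)$ is the coefficient of $q^{-1/p}$ in $n(\pi_{a,1}f)_\gamma$. By \eqref{eq:primitive} it is nonzero for one class $\gamma$ with this value of $a$, and by \eqref{eq:Gauss} it is nonzero for all of them. It equals $1$, because odd roots have $4\mid d_\alpha$. If $(\gamma,v)=0$, then Lemma \ref{lem:Weyl}(4) provides a simple root $\alpha$ with $(\sigma_\alpha\gamma,v)=(\gamma,v+2\alpha)\neq0$, and we are back in the first case.

\textit{Step 2: $f$ and $\tilde f$ are invariant under $\Orth(\cD_p)$.} For $g\in\Orth(\cD_p)$, the form $gf-f$ has no terms $q^{-1/d}$ with $d\mid4$ or $d=p$. So $o(gf-f)\leq1/(2p)<r/24$, and $gf=f$.

\textit{Step 3: $q^{-1/(2p)}$ does not occur in $h$.} Let $2p\gamma=0$ and $Q(\gamma)=1/(2p)$. By Step 2 and Witt's theorem, the coefficient of $q^{-1/(2p)}$ in $h_\gamma$ depends only on $p\gamma$, an element of $\frac12L/L$ with $Q=1/2$. The coefficient vanishes if $\gamma$ contains a vector $x\in L'$ with $Q(x)=1/(2p)$, because the root systems agree. Taking $x=y/(2p)$, where $y$ is a minimal vector of $D_4(2p)$, settles all the elements $p\gamma=y/2$. For $p=5$ there are no others.

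For $p=3$, the other elements are the $3x+\iota$. Here $x$ is a root of the component $A_2$ of $R$, and $\iota$ is one of the four isotropic elements of $\frac12D_4(6)/D_4(6)$. The class $3v$ is one of the three nonzero $\iota$. The Weyl group of the component $D_4$ of $R$ permutes these three transitively, and it fixes $x$ and $h$. Since $(x,v)\equiv\pm1/3$, we can separate the exponents modulo $1$ in $(\pi_{\pm2,1}h)_x=0$, and we obtain $h_{x+3v}=h_x$. So $h_{x+\iota}=h_x$ for all $\iota$, and the coefficient vanishes here too.

\textit{Step 4: $h=0$.} Apply Lemma \ref{lem:valence} to $h$ with $u=2v$, which has order $p$. We have $o(h)\leq1/2$. By Steps 1 and 3, $o(h_\gamma)\leq1/(4p)$ when $(\gamma,u)\neq0$. So the average pole order is at most
\[
\frac1{p+1}\cdot\frac12+\frac p{p+1}\cdot\frac1{4p}<\frac r{24}.
\]
Hence $h$ takes values in $E_{0,0}$: it is supported on $u^\perp$ and invariant under translation by $u$. The $\Orth(\cD_p)$-orbit of $u$ spans $\cD_p$, so by Step 2 the support lies in $\cD_2$. Translation by $u$ now gives $h=0$.

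\subsubsection{The row with $n=t=2$}
This is the one case in which $R$ and $v$ do not determine $f$. The ambiguity is governed by the Mathieu group $M_{12}$, as it is for the corresponding vertex algebra \cite{Sch93,BLS22}.

Choose coordinates on $\RR^{12}$ with $Q(x)=|x|^2/4$ such that $R$ consists of the vectors $(0,\dots,\pm1,\dots,0)$. Then
\[
L=2D_{12},\qquad L'=\ZZ^{12}\cup(\tfrac12+\ZZ)^{12},\qquad \ell=(1,\dots,1),
\]
where $2D_{12}$ now denotes $\{2x:x\in D_{12}\}$. The input is invariant under sign changes, and $d_\alpha\in\{1,2,4\}$. Every class with $Q=1/4$ lies in $X$, possibly after a sign change. So $c(\gamma,1/4)=1$ for all these classes by \eqref{eq:primitive}.

A class with $2\gamma=0$ and $Q(\gamma)=1/2$ consists of integral vectors whose odd coordinates form a set $Y$ of size $2$, $6$ or $10$. Each $Y$ gives two classes, which a sign change interchanges. So $c(\gamma,1/2)=c_Y\in\{0,1\}$ depends only on $Y$. For $|Y|=2$ we have $c_Y=0$, as $R=A_1^{12}$. Since $\pi_{0,1}f$ is supported on $\langle v\rangle$, we have $f_\gamma=f_{\gamma+v}$. So $c_Y=0$ for $|Y|=10$ as well. Thus $f$ is determined by the family $\mathcal S$ of $6$-sets $Y$ with $c_Y=1$.

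Let $Y_0$ be a $5$-set, with indicator vector $\one_{Y_0}$. The vector $(\frac52,\frac12\ell+\one_{Y_0},\frac32)$ has $Q=-\frac12$, so it is not an exponent. By \eqref{eq:FJ}, the coefficient of $q^{5/2}\zeta^{\ell/2+\one_{Y_0}}$ in $\vartheta\phi$ vanishes. Here
\[
\vartheta=q^{3/2}\prod_{i=1}^{12}\Big(\zeta_i^{1/2}-\zeta_i^{-1/2}-q\big(\zeta_i^{3/2}-\zeta_i^{-3/2}\big)+O(q^3)\Big),\qquad
\phi=q^{-1}+12+\sum_{i=1}^{12}(\zeta_i+\zeta_i^{-1})+O(q).
\]
At order $q^{5/2}$, the displayed terms of $\phi$ produce at most two coordinates equal to $3/2$, whereas five are needed. So only the $q^1$-term of $\phi$ contributes, and
\[
\sum_{J\subset\{1,\dots,12\}}(-1)^{|J|}\,c\big((1,\one_{Y_0}+\one_J,1)\big)=0 .
\]
The vector $x=\one_{Y_0}+\one_J$ can contribute only if $|x|^2\in\{5,6,8\}$. If $|x|^2=8$, then $x$ has an odd coordinate, so $x\notin L$ and the term vanishes. What remains is $1-\sum_{Y\supset Y_0}c_Y=0$, summed over $6$-sets.

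Hence $\mathcal S$ is a Steiner system $S(5,6,12)$. By Witt \cite{Wit38}, it is unique up to a permutation of the coordinates. So $f$ is unique up to $\Orth(L)$.

\subsection{Proof of Theorem \ref{th:main}}\label{subsec:end}
By Section \ref{sec:roots} and Theorems \ref{th:sym} and \ref{th:anti}, every singular product belongs to one of the $27$ rows. We have just seen that each row contains at most one conjugacy class.

It remains to check that each product of Proposition \ref{prop:existence} belongs to the row for which it was constructed. In the symmetric case this holds because every splitting is minimal. In the anti-symmetric case the product has a root whose $d_\alpha$ equals the value $nt$ of the intended row. No other row of Table \ref{tab:anti} with the same rank has $nt$ divisible by this number, so Lemma \ref{lem:Weyl}(4) applies.

Finally, the $27$ pairs $(r,|\cD|)$ are distinct, so the canonical lattices are pairwise non-isomorphic. \qed

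\begin{remark}
The list of $85$ Lie superalgebras in \cite{SWW26} describes all splittings of the $27$ products, and it can now be recovered without any elimination. By Lemma \ref{lem:orbit}, the symmetric products contribute only the $16$ root systems of Table \ref{tab:sym}. By Theorem \ref{th:main}, the anti-symmetric products are the $11$ constructed in \cite{DSW23}. Their splittings are enumerated in \cite[Theorem 6.13]{DSW23}. Apart from the Leech splitting, they correspond bijectively to the $69$ root systems of Schellekens.
\end{remark}

\end{document}
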